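\documentclass[twoside]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\sr}{\mathfrak{w}}
\newcommand{\re}{\textnormal{Re}}
\newcommand{\dist}{\textnormal{dist}}
\newcommand{\loc}{\textnormal{loc}}
\newcommand{\mm}{\mathrm{M}}
\newcommand{\ok}{\mathcal{K}}

\begin{document}

\title[Convergent Interpolation on Rectifiable Arcs]{Convergent Interpolation to Cauchy Integrals over Rectifiable Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that convergent multipoint Pad\'e interpolation to Cauchy integrals requires neither analyticity nor symmetry of the contour. Every rectifiable Jordan arc with smooth ends admits an interpolation scheme, depending on the arc alone, whose approximants converge locally uniformly to the Cauchy transform of any Jacobi weight times any non-vanishing density with H\"older exponent above $3/4$ (above $1/2$ on Ahlfors regular arcs). The error and the denominators obey the strong asymptotics known for analytic arcs. For Chebyshev-type weights the ends need not be smooth, and on piecewise smooth arcs without cusps the convergence can be made geometric. The interpolation points solve a discrete extremal problem, and the asymptotics come from a $\bar\partial$-equation.
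\end{abstract}

\maketitle

\section{Introduction}

A diagonal multipoint Pad\'e approximant to a holomorphic function is a rational function of type $(n,n)$ that interpolates it at $2n+1$ prescribed points. The poles are left free. This accounts for the efficiency of these approximants and also for their unreliability: poles may appear anywhere in the domain of holomorphy, and when all the points coincide not even a subsequence need converge locally uniformly \cite{Lub03,Bus02}. A basic problem is therefore to find classes of functions, together with interpolation points fixed for the whole class, for which convergence is guaranteed.

The model is the theorem of Gonchar and L\'opez Lagomasino \cite{GL78} on Cauchy transforms of positive measures on a segment, interpolated at conjugate-symmetric points. For complex densities on curved contours the denominators are non-Hermitian orthogonal polynomials. Stahl \cite{St86,St97} and Gonchar and Rakhmanov \cite{GRakh87} found the substitute for conjugate symmetry: the Green potential of the interpolation points should have equal normal derivatives on the two sides of the contour. On such \emph{symmetric contours} they proved convergence in capacity.

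Baratchart and Yattselev \cite{BY09} showed that, under a mild condition at the endpoints, a rectifiable Jordan arc is symmetric for some distribution of points if and only if it is analytic. On analytic arcs they obtained locally uniform convergence, first for Chebyshev-type weights \cite{BY09} and then for Jacobi-type weights \cite{BY10}. Yattselev \cite{Y18,Y21} extended these results to more general symmetric contours. In \cite{BY10} the question is raised of what happens on general rectifiable arcs, and it is announced that a convergent scheme staying away from the arc forces the arc to be analytic. Thus a single corner puts an arc beyond the reach of this theory.

In the present paper we allow the interpolation points to approach the arc, and we prove that the obstruction then disappears. \emph{On every rectifiable Jordan arc with smooth ends there is one scheme that converges for all Jacobi weights and all non-vanishing, sufficiently H\"older continuous densities.} The arc may have infinitely many corners, cusps and spirals. The asymptotic formula for the error is the one of \cite{BY10}. We are not aware of an earlier result of this kind on any non-analytic arc.

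We use the pseudo-rational functions $r_n$ of \cite{BY09}. There, symmetry is expressed by the uniform boundedness of $r_n$. We let $r_n$ grow near the arc almost like the inverse square root of the distance to it, and add a companion inequality for pairs of points. This is just enough to make a certain $\bar\partial$-operator small in the Hilbert--Schmidt norm. Moreover, it can be achieved on any arc, by taking weighted Fekete points of the kernel that defines $r_n$. These points are relatives of those of Bagby \cite{Bag69}, and the inequality behind them comes from Onsager's device of smearing charges \cite{Ons39}. At the endpoints we add exponentially clustered points in the manner of Newman \cite{New64} and Stenger \cite{Sten86}, and use the Bessel model of \cite{KMcLVAV04}. The idea of trading analyticity of the weight for a $\bar\partial$-problem is due to McLaughlin and Miller \cite{McLM08} and was brought to Pad\'e approximation in \cite{BY10}.

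We prove a rate of convergence only for Chebyshev-type weights, under a mild geometric condition, and this rate is geometric. We do not know whether the exponent $3/4$ is optimal.

Section~\ref{sec:st} contains the definitions and the main results. The interpolation schemes are constructed in Section~\ref{sec:nodes}. Section~\ref{sec:bvp} treats Cauchy integrals and Szeg\H{o} functions on rectifiable arcs. In Section~\ref{sec:dbar} the interpolation problem is turned into a $\bar\partial$-problem, which is analyzed in Section~\ref{sec:sol}.

\section{Statements of Results}
\label{sec:st}

Let $\Delta$ be a Jordan arc from $-1$ to $1$ and $D:=\overline\C\setminus\Delta$. Throughout we assume that $\Delta$ is rectifiable and
\begin{equation}
\label{eq:rect}
\int_\Delta|1-t^2|^{-1/2}|dt|<\infty .
\end{equation}
We say that $\Delta$ has \emph{smooth ends} if near each endpoint it has a H\"older continuous tangent, and that it is \emph{Ahlfors regular} if its length in any disk of radius $s$ is $O(s)$. For a rectifiable arc, either property implies \eqref{eq:rect}.

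Let $\sr(z):=\sqrt{z^2-1}$ be the branch in $D$ with $\sr(z)/z\to1$ at infinity. The map $\xi=z+\sr(z)$, inverse to $J(\xi):=(\xi+1/\xi)/2$, takes $D$ onto the exterior $\Omega$ of the Jordan curve $\Gamma:=J^{-1}(\Delta)$. By \eqref{eq:rect} this curve is rectifiable, and it is Ahlfors regular if $\Delta$ is. We regard functions on $D$ as functions on $\Omega$, functions on $\Delta$ as functions on $\Gamma$, and write
\[
\xi^*:=1/\xi,\qquad F^*(\xi):=F(\xi^*),\qquad d(\xi):=\dist(\xi,\Gamma).
\]
The involution $*$ maps $\Omega$ onto the interior $\Omega^*$ of $\Gamma$, and on $\Gamma$ it exchanges the two sides of $\Delta$. We fix $R$ with $\Gamma\subset\{|\xi|<R\}$ and set $K:=\{\xi\in\Omega:|\xi|\le R\}$. The letters $C,c$ denote positive constants independent of $n$.

\subsection{Schemes Symmetric in the Mean}

An \emph{interpolation scheme} assigns to each $n$ finite points $\xi_{n,1},\dots,\xi_{n,2n}\in\Omega$, not necessarily distinct. Put
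\[
k(\xi,\zeta):=\frac{\xi-\zeta}{1-\xi\zeta},\qquad E_n(\xi):=\xi^{-n}\prod_{j=1}^{2n}(1-\xi\xi_{n,j}),\qquad r_n:=\frac{E_n^*}{E_n}=\prod_{j=1}^{2n}k(\cdot,\xi_{n,j}).
\]
Then $v_n:=E_nE_n^*$ is a polynomial in $z$ of degree $2n$ with zeros $J(\xi_{n,j})$.

\begin{df}
\label{df:M}
Let $\epsilon>0$ and $\varpi_\epsilon(\xi):=d(\xi)^{1/2+\epsilon}|\xi-\xi^*|^{-1/2}$. A scheme belongs to the class $\mm_\epsilon(\Delta)$ if there are numbers $\delta_n\to0$ such that for all $\xi,\zeta\in K$
\begin{equation}
\label{eq:M}
|r_n(\xi)|\,\varpi_\epsilon(\xi)\le\delta_n,\qquad |r_n(\xi)r_n(\zeta)k(\xi,\zeta)|\,\varpi_\epsilon(\xi)\varpi_\epsilon(\zeta)\le\delta_n^2 .
\end{equation}
\end{df}

By the maximum principle, $r_n\to0$ locally uniformly in $D$ for such a scheme.

Suppose that $\Delta$ has smooth ends. Near $\xi=1$ we use the coordinate
\[
u:=\upsilon^{-1}(\xi-1)/(\xi+1),\qquad u(\xi^*)=-u(\xi),
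\]
where $|\upsilon|=1$ is chosen so that $\Gamma$ is tangent to the imaginary axis at $u=0$ and $\Omega$ lies to the right. There are $\nu>0$ and a small $u_0>0$ such that $\Gamma$ is smooth in $\{|u|\le3u_0\}$,
\begin{equation}
\label{eq:flat}
\re\,u\ge-C|u|^{1+\nu}\ge-|u|/2\quad\mbox{on}\quad\overline\Omega\cap\{|u|\le2u_0\},
\end{equation}
and the sector $\mathcal S:=\{0<|u|\le u_0,\ |\arg u|\le3\pi/8\}$ lies in $K$, with $d\asymp|u|$ on it. The endpoint $-1$ is reduced to $1$ by changing the sign of $\xi$ and of all $\xi_{n,j}$, which does not alter $r_n$. Whatever is said about one endpoint is meant for both.

\begin{df}
\label{df:R}
A scheme is \emph{regular at the endpoints} if at each of them there are numbers $\kappa_n\to+\infty$ such that, in the variable $y:=\kappa_nu$,
\begin{itemize}
\item[(1)] $E_n/E_n|_{y=0}\to e^y$ locally uniformly for $y\in\C$;
\item[(2)] $\displaystyle\lim_{L\to\infty}\limsup_{n\to\infty}\sum_{j\ge0}\sup\big\{|r_n(\xi)|:\ \xi\in\mathcal S,\ 2^jL\le|y|\le2^{j+1}L\big\}=0$.
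\end{itemize}
\end{df}

For the rate of convergence we shall need the following condition: there are $c>0$ and $\ell\ge1$ such that
\begin{equation}
\label{eq:access}
\sup\{d(\xi):\ \xi\in\Omega,\ |\xi-\zeta|\le s\}\ge cs^\ell,\qquad\zeta\in\Gamma,\quad0<s\le1.
\end{equation}
It holds, for instance, when $\Delta$ is piecewise smooth without cusps.

\begin{thm}
\label{thm:nodes}
Let $\Delta$ be a rectifiable Jordan arc satisfying \eqref{eq:rect}.
\begin{itemize}
\item[(i)] There is a scheme that belongs to $\mm_\epsilon(\Delta)$ for every $\epsilon>0$.
\item[(ii)] If $\Delta$ has smooth ends, this scheme can be chosen regular at the endpoints.
\item[(iii)] If \eqref{eq:access} holds, then for each $\epsilon>0$ there is a scheme in $\mm_\epsilon(\Delta)$ for which $r_n\to0$ geometrically fast on compact subsets of $D$.
\end{itemize}
\end{thm}

\subsection{Multipoint Pad\'e Approximation}

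We consider the functions
\begin{equation}
\label{eq:f}
f(z):=\int_\Delta\frac{d\mu(t)}{z-t},\qquad d\mu(t):=(1-t)^\alpha(1+t)^\beta e^{\theta(t)}dt,\qquad\alpha,\beta>-1,
\end{equation}
where the powers are continuous on $\Delta\setminus\{\pm1\}$ and $\theta$ is a complex function with $|\theta(t)-\theta(t')|\le C|t-t'|^\varsigma$, $\varsigma\le1$. Write $d\mu=\dot\mu\,d\omega$, where $d\omega(t):=i\,dt/(\pi\sr^+(t))$ and $\sr^+$ is the trace from the left. The \emph{Szeg\H{o} function} $S$, constructed in Section~\ref{ss:szego} for $\varsigma>1/2$, is holomorphic and non-vanishing in $D$, and the product of its two traces on $\Delta\setminus\{\pm1\}$ equals $\dot\mu$.

The \emph{$n$-th diagonal multipoint Pad\'e approximant} to $f$ is $\Pi_n:=p_n/q_n$, where $p_n$ and $q_n\not\equiv0$ are polynomials of degree at most $n$ such that $(q_nf-p_n)/v_n$ is holomorphic in $D$ and is $O(z^{-n-1})$ at infinity. It always exists and is unique. Set
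\[
\varsigma_\Delta:=1/2\quad\mbox{if $\Delta$ is Ahlfors regular},\qquad\varsigma_\Delta:=3/4\quad\mbox{otherwise}.
\]
Our main result is the following.

\begin{thm}
\label{thm:pade}
Let $\Delta$ be a rectifiable Jordan arc satisfying \eqref{eq:rect}, let the scheme belong to $\mm_\epsilon(\Delta)$, and let $f$ be given by \eqref{eq:f} with $\varsigma>\varsigma_\Delta+\epsilon$. Assume that either
\begin{itemize}
\item[(a)] $\alpha=\beta=-1/2$, or
\item[(b)] $\Delta$ has smooth ends and the scheme is regular at the endpoints.
\end{itemize}
Then
\[
(f-\Pi_n)\sr=[2+o(1)]\,S^2r_n
\]
locally uniformly in $D$. In particular, $\Pi_n\to f$ locally uniformly in $D$.
\end{thm}

Thus the single scheme of Theorem~\ref{thm:nodes}(ii) converges for all $\alpha,\beta>-1$ and all $\theta$ with $\varsigma>\varsigma_\Delta$. In case (a) nothing is asked of the arc except that $\mu$ be a finite measure, and the scheme of Theorem~\ref{thm:nodes}(iii) gives geometric convergence. Unlike in \cite{BY10}, the smoothness required of $\theta$ does not grow with $\alpha$ and $\beta$.

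\subsection{Strong Asymptotics for non-Hermitian Orthogonal Polynomials}

The denominators satisfy $\int t^jq_n(t)\,d\mu(t)/v_n(t)=0$ for $0\le j<n$. Theorem~\ref{thm:pade} follows by dividing the second formula below by the first.

\begin{thm}
\label{thm:sa}
Under the assumptions of Theorem~\ref{thm:pade}, $\deg q_n=n$ for all large $n$, and the pair $(p_n,q_n)$ can be normalized so that, locally uniformly in $D$,
\[
q_n=[1+o(1)]\,E_n/S,\qquad(q_nf-p_n)\sr=[2+o(1)]\,SE_n^*.
\]
\end{thm}

\section{Proof of Theorem \ref{thm:nodes}}
\label{sec:nodes}

\subsection{An Electrostatic Inequality}

Let $g$ be the Green function of $\Omega$ with pole at $R$, and let $\tau$ be the image under $*$ of the harmonic measure of $\Omega$ at $R$. By Beurling's estimate \cite[Sec.~4.5]{Ransford}, $\tau$ gives mass at most $C\sqrt s$ to any disk of radius $s$. Hence
\[
H(\xi):=\int\log\frac1{|k(\xi,\zeta)|}\,d\tau(\zeta)
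\]
is continuous in $\C\setminus\{0\}$ and harmonic off $\Gamma$. Put $I_0:=\int H\,d\tau$. Since $k(\xi^*,\zeta)=k(\xi,\zeta^*)=1/k(\xi,\zeta)$, we have $H^*=-H$. For $\xi\in\Omega$ the function $\log|k(\xi,\cdot)|$ is harmonic in $\Omega$ apart from its logarithmic pole at $\xi$, whence
\begin{equation}
\label{eq:H}
H=\log|k(\cdot,R)|+g\quad\mbox{in}\quad\Omega .
\end{equation}
The function $H$ is needed only for part (iii). For (i) and (ii) one takes $m=0$ below.

For a finite set $X=\{\xi_i\}\subset K$ put $\varrho_i:=d(\xi_i)/(2R^2)$, and let $\mathcal P(X)$ be the number of pairs $i<j$ with $|\xi_i-\xi_j|\le\max(\varrho_i,\varrho_j)/e$.

\begin{lem}
\label{lem:ons}
For every finite $X\subset K$ and every $m\ge0$,
\[
\sum_{i<j}\log|k(\xi_i,\xi_j)|+m\sum_iH(\xi_i)\le\frac{m^2}2I_0+\frac12\sum_i\log\frac{|\xi_i-\xi_i^*|}{\varrho_i}-\frac12\mathcal P(X).
\]
\end{lem}
\begin{proof}
The closed disks of radius $\varrho_i$ about $\xi_i$ and about $\xi_i^*$ lie in $\Omega$ and in $\Omega^*$, respectively. Let $\mathfrak m$ be the signed measure that puts uniform mass $1$ on each circle of the first kind and $-1$ on each circle of the second kind. We estimate its logarithmic energy $I(\mathfrak m)$. Circles of opposite signs interact as point charges. The mutual energy of two circles of the same sign is at most $-\log\max(s,\varrho_i,\varrho_j)$, where $s$ is the distance between their centers. Each circle has self-energy $-\log\varrho_i$. Since
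\[
|k(\xi_i,\xi_j)|^2=\frac{|\xi_i-\xi_j|\,|\xi_i^*-\xi_j^*|}{|\xi_i-\xi_j^*|\,|\xi_j-\xi_i^*|},
\]
we get
\[
I(\mathfrak m)\le-4\sum_{i<j}\log|k(\xi_i,\xi_j)|+2\sum_i\log\frac{|\xi_i-\xi_i^*|}{\varrho_i}-2\mathcal P(X).
\]
Let $\tau^*$ be the image of $\tau$ under $*$. The logarithmic potential of $\tau-\tau^*$ is $H$ plus a constant. Therefore
\[
I\big(\mathfrak m-m(\tau-\tau^*)\big)=I(\mathfrak m)-4m\sum_iH(\xi_i)+2m^2I_0 .
\]
The left side is the energy of a measure of total mass zero, so it is non-negative \cite[Lem.~I.1.8]{SaffTotik}.
\end{proof}

\subsection{Extremal Points}

Let $\eta>0$ be a continuous function on $K$ that tends to zero at $\Gamma$, and put $\varpi:=\eta\,d^{1/2}|\xi-\xi^*|^{-1/2}$. For $\lambda\ge1$ and an integer $m\ge0$ consider
\[
\mathcal F(X):=\prod_{i<j}|k(\xi_i,\xi_j)|\prod_i\lambda\,\varpi(\xi_i)\,e^{mH(\xi_i)},\qquad\mathcal F(\varnothing):=1 .
\]
Lemma~\ref{lem:ons} gives
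\begin{equation}
\label{eq:F}
\log\mathcal F(X)\le\frac{m^2}2I_0+\sum_i\log\big(2R\lambda\eta(\xi_i)\big)-\frac12\mathcal P(X).
\end{equation}
Suppose that a part of $K$ is covered by $M$ sets, each of diameter at most $1/(2eR^2)$ times the infimum of $d$ on that part. If the part contains $m'$ points of $X$, then by convexity
\begin{equation}
\label{eq:P}
\mathcal P(X)\ge\tfrac12m'(m'/M-1).
\end{equation}

\begin{lem}
\label{lem:fek}
The functional $\mathcal F$ attains its maximum over all finite subsets of $K$. If $X$ is a maximizer and $r:=k(\cdot,R)^m\prod_ik(\cdot,\xi_i)$, then for $\xi,\zeta\in K$
\[
|r(\xi)|\,\varpi(\xi)\le\lambda^{-1}e^{-mg(\xi)},\qquad|r(\xi)r(\zeta)k(\xi,\zeta)|\,\varpi(\xi)\varpi(\zeta)\le\lambda^{-2}.
\]
\end{lem}
\begin{proof}
Apply \eqref{eq:P} to the compact set $\{2R\lambda\eta\ge1/2\}$. Each point outside it contributes at most $-\log2$ to \eqref{eq:F}, and the $m'$ points inside it contribute at most $Cm'-cm'^2$. Hence $\mathcal F(X)\to0$ as $\#X\to\infty$. For fixed $\#X$, $\mathcal F$ is continuous, and by \eqref{eq:F} it tends to zero when a point approaches $\Gamma$. So the maximum is attained. By \eqref{eq:H}, the two bounds follow from $\mathcal F(X\cup\{\xi\})\le\mathcal F(X)$ and $\mathcal F(X\cup\{\xi,\zeta\})\le\mathcal F(X)$.
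\end{proof}

\subsection{Proof of (i)}
\label{ss:i}

First we show that any finite set of points can be completed to any larger cardinality while $|r|$ is multiplied by at most a fixed constant. One extra point at $R$ adjusts the parity, and $k(\cdot,R)$ is bounded on $\overline\Omega$. Next, let $\zeta_0\ne\pm1$ be a point where $\Gamma$ has a tangent, and let $\mathbf n$ be the unit normal there that points into $\Omega$. For small $s>0$ the points $\zeta_\pm:=\zeta_0\pm s\mathbf n$ satisfy $\zeta_+,\zeta_-^*\in\Omega$, and
\[
k(\cdot,\zeta_+)k(\cdot,\zeta_-^*)=\phi/\phi^*,\qquad\phi(\xi):=(\xi-\zeta_+)/(\xi-\zeta_-).
\]
As $s\to0$, $|\phi|\to1$ uniformly on $\Gamma$ because of the tangency. So any given power of $|\phi/\phi^*|$ is at most $2$ on $\Gamma$, and hence in $\Omega$, when $s$ is small enough.

Now take $m=0$ and $\eta=1/(1+|\log d|)$, so that $\varpi\ge c_\epsilon\varpi_\epsilon$ for every $\epsilon>0$. Fix a maximizer $X_\lambda$ for each integer $\lambda$. Let $\lambda_n\to\infty$ so slowly that, for large $n$,
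\begin{equation}
\label{eq:slow}
\sum_{\xi\in X_{\lambda_n}}\left(\left|\frac{\xi+1}{\xi-1}\right|+\left|\frac{\xi-1}{\xi+1}\right|\right)\le n .
\end{equation}
In particular $\#X_{\lambda_n}\le n/2$. Completing $X_{\lambda_n}$ to $2n$ points, we obtain \eqref{eq:M} with $\delta_n=C_\epsilon/\lambda_n$. \qed

\subsection{Proof of (ii)}

We complete $X_{\lambda_n}$ in a different way. At each endpoint we add the points with coordinates $u_j:=u_0e^{-\sqrt j}$, $1\le j\le N$. The two values of $N$ are at least $n/2$ and are chosen so that there are $2n$ points in all. The points added near $1$ contribute to $r_n$ the factor
\[
P(u):=\prod_{j=1}^N\frac{u_j-u}{u_j+u},\qquad\mbox{and}\qquad\log|P(u)|\le-\sum_{j=1}^N\frac{2u_j\,\re\,u}{|u_j+u|^2}.
\]
Put $\Lambda_N(s):=\sum_{j\le N}u_js/(u_j^2+s^2)$ and $\kappa_n:=\sum_{j\le N}1/u_j$. For $x\ge1$, the number of $j$ with $\sqrt j\in[x-1,x]$ is $2x+O(1)$. It follows that $\kappa_nu_N\to\infty$, that $\Lambda_N(s)\le C(1+|\log s|)$, and that
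\begin{equation}
\label{eq:Lam}
\Lambda_N(s)\ge\kappa_ns/2\quad(s\le u_N),\qquad\Lambda_N(s)\ge c\log(1/s)-C\quad(u_N\le s\le u_0).
\end{equation}
By \eqref{eq:flat}, $\log|P|\le C|u|^\nu\Lambda_N(|u|)\le C$ on $\overline\Omega\cap\{|u|\le2u_0\}$. For $|u|\ge2u_0$ we have $\log|P|\le C\sum u_j\le C$. So $P$ is bounded on $\overline\Omega$ uniformly in $n$, and the scheme belongs to every $\mm_\epsilon(\Delta)$.

A direct computation gives
\[
E_n/E_n|_{u=0}=(1-\upsilon^2u^2)^{-n}\prod_{j=1}^{2n}\big(1+u/u(\xi_{n,j})\big).
\]
On $\{|u|\le u_N\}$, the factors other than $1+u/u_j$ have product $1+O(nu_N)=1+o(1)$, by \eqref{eq:slow}. Also $\sum|u/u_j|^2\le|y|^2/(\kappa_nu_N)$. This proves Definition~\ref{df:R}(1), and it shows that $r_n=[1+o(1)]P$ on $\{|u|\le u_N\}$.

On $\mathcal S$ we have $\log|P|\le-c\Lambda_N(|u|)$ and $\varpi\ge c/(1+|\log|u||)$. Hence, by \eqref{eq:Lam} and Lemma~\ref{lem:fek}, on $\mathcal S$
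\[
|r_n|\le2e^{-c|y|}\quad(|u|\le u_N),\qquad|r_n|\le C\lambda_n^{-1}|u|^c\big(1+|\log|u||\big)\quad(|u|\ge u_N).
\]
The sum in Definition~\ref{df:R}(2) is therefore at most $Ce^{-cL}+C/\lambda_n$. \qed

\subsection{Proof of (iii)}

Take $\eta=d^\epsilon$ and $\lambda=m^{\epsilon/8}$ with $m$ large. We claim that a maximizer $X$ has at most $C_1m$ points, with $C_1$ independent of $m$. Granting this, let $m$ be the integer part of $n/(C_1+1)$, take the points of $X$ and $m$ copies of $R$, and complete them to $2n$ points as in Section~\ref{ss:i}. By Lemma~\ref{lem:fek} the scheme belongs to $\mm_\epsilon(\Delta)$ and $|r_n|\varpi_\epsilon\le Ce^{-mg}$ on $K$. This gives (iii).

To prove the claim we bound $\max\mathcal F$ from below. Let $s:=m^{-8}$ and let $\zeta_1,\dots,\zeta_m$ be independent random points with law $\tau$. By \eqref{eq:access}, we can attach to each $\zeta\in\Gamma$, in a measurable way, a disk in $K$ of radius $c's^\ell$ that lies within $2s$ of $\zeta$ and on which $d\ge c's^\ell$. Choose $\xi_i$ uniformly in the disk attached to $\zeta_i$, independently.

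The event that $|\zeta_1-\zeta_2|<\sqrt s$ or $|\zeta_1^*-\zeta_2|<\sqrt s$ has probability $O(s^{1/4})=O(m^{-2})$. Off this event, $\log|k(\xi_1,\xi_2)|$ and $\log|k(\xi_1,\zeta_2)|$ differ from $\log|k(\zeta_1,\zeta_2)|$ by $O(\sqrt s)$. The event contributes $O(m^{-2}\log m)$ to the mean of $|\log|k(\zeta_1,\zeta_2)||$. Moreover, given $\zeta_1$ and $\zeta_2$, the conditional means of $\log|k(\xi_1,\xi_2)|$ and of $-\log|k(\xi_1,\zeta_2)|$ are always at least $-C\log m$. Consequently
\[
\mathbb E\log|k(\xi_1,\xi_2)|\ge-I_0-C/m,\qquad\mathbb E\,H(\xi_1)\ge I_0-C/m .
\]
As $\log\varpi(\xi_i)\ge-C\log m$, we obtain
\begin{equation}
\label{eq:lower}
\max\log\mathcal F\ge\mathbb E\log\mathcal F(\{\xi_1,\dots,\xi_m\})\ge\tfrac12m^2I_0-Cm\log m .
\end{equation}

On the other hand, each point of $X$ with $d<m^{-1/4}$ contributes at most $-(\epsilon/9)\log m$ to \eqref{eq:F}. To the remaining $m'$ points we apply \eqref{eq:P} with $M\le C\sqrt m$. Together with the term $-\mathcal P(X)/2$ they contribute at most
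\[
Cm'\log m-\tfrac14m'(m'/M-1)\le-(\epsilon/9)\,m'\log m+CM\log^2m .
\]
Thus $\log\mathcal F(X)\le\frac12m^2I_0-(\epsilon/9)\,\#X\log m+Cm$. Comparison with \eqref{eq:lower} proves the claim. \qed

\section{Scalar Boundary Value Problems}
\label{sec:bvp}

From now on the assumptions of Theorem~\ref{thm:pade} are in force. We write $a:=\alpha+1/2$ and $b:=\beta+1/2$, and denote area measure by $dA$.

\subsection{Integral Operators}

Since $\Gamma$ is rectifiable, the area of $\{d\le s\}$ is $O(s)$ as $s\to0$. Hence
\begin{equation}
\label{eq:Lp}
d^{\sigma-1}\in L^p_\loc(\C)\quad\mbox{if}\quad0<\sigma\le1,\quad p(1-\sigma)<1 .
\end{equation}
Where $\Gamma$ is Ahlfors regular, the integral of $d^{\sigma-1}$ over a disk of radius $s$ is $O(s^{1+\sigma})$. Therefore
\begin{equation}
\label{eq:kato}
\iint_{|\zeta|\le R}\frac{d(\zeta)^{\sigma-1}}{|\xi-\zeta|}\,dA(\zeta)\le C
\end{equation}
for all $\xi$ if $\Gamma$ is Ahlfors regular, and for $\xi\in\{|u|\le u_0\}$ if $\Delta$ has smooth ends.

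A function $\phi$ on $\Gamma$ with H\"older exponent $\varsigma$ has a Whitney extension $\tilde\phi$, which is continuous in $\C$, smooth off $\Gamma$, and satisfies $|\nabla\tilde\phi|\le Cd^{\varsigma-1}$ \cite[Ch.~VI]{Stein}. As $\varsigma>1/2$, \eqref{eq:Lp} shows that $\tilde\phi$ belongs locally to the Sobolev space $W^{1,p}$ for some $p>2$. Orient $\Gamma$ counterclockwise. The Cauchy--Green formula reads
\[
\frac1{2\pi i}\oint_\Gamma\frac{\phi(\zeta)}{\zeta-\xi}\,d\zeta=\mathbf 1_{\Omega^*}(\xi)\,\tilde\phi(\xi)+\frac1\pi\iint_{\Omega^*}\frac{\bar\partial\tilde\phi(\zeta)}{\zeta-\xi}\,dA(\zeta),\qquad\xi\notin\Gamma,
\]
and the last integral is continuous in $\C$. So the Cauchy integral of $\phi$ has continuous traces from both sides, which differ by $\phi$ (this argument is classical, cf.\ \cite{Dyn93}). Using a cut-off function, one gets the same conclusion locally for an integrable $\phi$ that is locally H\"older continuous.

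For $\phi=\phi^*$ set
\[
\mathcal C\phi(\xi):=\frac1{2\pi i}\oint_\Gamma\frac{\xi+\zeta}{\xi-\zeta}\,\phi(\zeta)\frac{d\zeta}\zeta .
\]
This function is odd under $*$. Hence its trace from $\Omega$ satisfies $\mathcal C\phi+(\mathcal C\phi)^*=2\phi$. The substitution $t=J(\zeta)$ gives $\sr f=\mathcal C\dot\mu$ in $\Omega$. Thus $\sr f$ is continuous up to $\Gamma\setminus\{\pm1\}$, and up to all of $\Gamma$ in case (a), and there
\begin{equation}
\label{eq:jump}
\sr f+(\sr f)^*=2\dot\mu .
\end{equation}

\subsection{Szeg\H{o} Functions}
\label{ss:szego}

The function $G:=\frac12\mathcal C\theta$ is continuous on $\overline\Omega$, and $G+G^*=\theta$ on $\Gamma$. Now $2(1\mp z)=(1\mp\xi)(1\mp\xi^*)$, and $\dot\mu$ is a constant multiple of $(1-t)^a(1+t)^be^\theta$. So, for a suitable constant $C_0\ne0$,
\[
S:=C_0(1-\xi^*)^a(1+\xi^*)^be^G
\]
is holomorphic and non-vanishing in $\Omega$ and satisfies $SS^*=\dot\mu$ on $\Gamma\setminus\{\pm1\}$.

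\begin{lem}
\label{lem:ext}
There is a bounded continuous function $\tilde c$ on $\overline\Omega\setminus\{\pm1\}$, smooth in $\Omega$ and vanishing for $|\xi|\ge R$, with $\tilde c=S/S^*$ on $\Gamma\setminus\{\pm1\}$. In case \textnormal{(a)} it is continuous on $\overline\Omega$ and $|\bar\partial\tilde c|\le Cd^{\varsigma-1}$. In case \textnormal{(b)},
\[
|\bar\partial\tilde c|\le C\big(d^{\varsigma-1}+\mathbf 1_{\mathcal S}/|u|\big),
\]
with one sector term for each endpoint, and $\tilde c\to e^{\pm i\pi a}$ as $u\to0$ with $\pm\arg u\ge3\pi/8$.
\end{lem}
\begin{proof}
On $\Gamma$ we have $S/S^*=c_0e^{2G-\theta}$. On each of the two arcs of $\Gamma\setminus\{\pm1\}$, $c_0$ is a constant multiple of a branch of $\xi^{-a-b}$, and $c_0=1$ in case (a). We put $\tilde c:=\tilde c_0e^{2G-\tilde\theta}$, where $\tilde\theta$ is the Whitney extension of $\theta$ and $\tilde c_0$ extends $c_0$. In case (a), $\tilde c_0$ is a cut-off function.

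In case (b), let $c_0^\pm$ be the holomorphic continuations of $c_0$ to a neighborhood of $u=0$ from the parts of $\Gamma$ where $\arg u$ is near $\pm\pi/2$. Since $S/u^a$ has a non-zero limit at $u=0$, we have $c_0^\pm=e^{\pm i\pi a}$ at that point. Near $u=0$ set $\tilde c_0:=\psi(\arg u)c_0^++\psi(-\arg u)c_0^-$, where $\psi$ is smooth, vanishes on $(-\infty,0]$ and equals $1$ on $[3\pi/8,\infty)$. Elsewhere extend $c_0$ holomorphically near $\Gamma$, and patch by a partition of unity. The stated properties follow, because $2G=\theta$ at $\xi=\pm1$.
\end{proof}

\section{$\bar\partial$-Problem}
\label{sec:dbar}

\subsection{Initial Boundary Value Problem}

Let $(p,q)=(p_n,q_n)$ be any pair defining $\Pi_n$. We drop the index $n$ from $E_n$ and $r_n$, and set
\[
A:=\frac{qS}E,\qquad B:=\frac{(qf-p)\sr}{2SE^*}.
\]
By the interpolation conditions, $A$ and $B$ are holomorphic in $\Omega$, including at infinity. Theorem~\ref{thm:sa} says that $\gamma_n:=A(\infty)\ne0$ and that $A/\gamma_n\to1$ and $B/\gamma_n\to1$ locally uniformly in $\Omega$.

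Since $\sr^*=-\sr$, \eqref{eq:jump} gives $SE^*B+S^*EB^*=qSS^*$ on $\Gamma\setminus\{\pm1\}$, that is, $A=\tilde c\,rB+B^*$. Therefore
\[
\Phi:=\begin{cases}A-\tilde c\,rB&\mbox{in }\overline\Omega,\\ B^*&\mbox{in }\Omega^*,\end{cases}
\]
is continuous in $\overline\C\setminus\{\pm1\}$, $\Phi(\infty)=\gamma_n$, and off $\Gamma$
\begin{equation}
\label{eq:dbar}
\bar\partial\Phi=-\mathbf 1_K\,r\,(\bar\partial\tilde c)\,\Phi^*.
\end{equation}
In case (a), $\Phi$ is continuous at $\pm1$ too. In case (b) it need not be, and we shall replace it near these points.

\subsection{Parametrix near the Endpoints}

\begin{lem}
\label{lem:loc}
In case \textnormal{(b)} there is a constant $C$ with the following property. For every large $L$ and all $n\ge n_0(L)$, there is a function $\Phi_\loc$, holomorphic in $\{|y|<3L\}$, such that
\[
|\Phi-\Phi_\loc|\le CL^{-1}\big(|\Phi_\loc|+|\Phi_\loc^*|\big)\quad\mbox{on}\quad\{L\le|y|\le2L\}.
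\]
\end{lem}
\begin{proof}
Here $L$ is fixed and $o(1)$ refers to $n\to\infty$. The variable $y^2$ is a conformal coordinate at $z=1$, so holomorphic functions of $z$ are even holomorphic functions of $y$. On $\overline\Omega\cap\{|y|\le5L\}$ we have $|\arg y|\le\pi/2+o(1)$ and, for some constants $s_n,e_n\ne0$,
\begin{equation}
\label{eq:local}
S\sim s_ny^a,\qquad\sr\sim2\upsilon y/\kappa_n,\qquad E\sim e_ne^y,\qquad E^*\sim e_ne^{-y},
\end{equation}
where $\sim$ means equality up to a factor $1+o(1)$.

Let $f_0:=-\pi y^{2\alpha}/(2\sin\pi\alpha)$ if $\alpha$ is not an integer, and $f_0:=(-1)^{\alpha+1}y^{2\alpha}\log y$ otherwise. On the part of $\Gamma$ where $\arg y$ is near $\pi/2$ we have $f_0-f_0^*=\pi e^{-i\pi a}y^{2\alpha}$. On the same part, by \eqref{eq:jump},
\[
f-f^*=2SS^*/\sr=C_n\,\pi e^{-i\pi a}y^{2\alpha}h_1,\qquad C_n:=\kappa_ns_n^2/(\pi\upsilon),
\]
where $h_1$ is H\"older continuous on $\Delta$ near $1$, does not depend on $n$, and equals $1$ at $1$. Let $f_1$ be the Cauchy integral, in the variable $y^2$, of the jump of $f-C_nf_0$ across $\Delta\cap\{|y|\le5L\}$. In this variable the arc is smooth uniformly in $n$, and the H\"older norm of $h_1-1$ tends to zero. By the Plemelj--Privalov theorem \cite[Ch.~I]{Gakhov}, $f_1=o(|C_n|)$ on $\{L\le|y|\le2L\}$. The function $f-C_nf_0-f_1$ has no jump and is $o(|z-1|^{-1})$, so it is holomorphic for $|y|<5L$. Hence
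\begin{equation}
\label{eq:split}
qf-p=C_n(qf_0-\hat p)+qf_1
\end{equation}
with $\hat p$ holomorphic in $z$.

Let $I_\alpha$, $K_\alpha$ be the modified Bessel functions. The functions $Q_1:=y^{-\alpha}I_\alpha(y)$ and $Q_2:=y^{1-\alpha}I_\alpha'(y)$ are even and entire. The series for $K_\alpha$ show that
\[
y^\alpha K_\alpha(y)=Q_1f_0-P_1,\qquad y^{1+\alpha}K_\alpha'(y)=Q_2f_0-P_2
\]
with even entire $P_1,P_2$. The Wronskian relation gives $Q_1P_2-Q_2P_1=1$. So $(q,\hat p)=g_1(Q_1,P_1)+g_2(Q_2,P_2)$ with even holomorphic $g_1,g_2$, that is,
\begin{equation}
\label{eq:bessel}
q=y^{-\alpha}(g_1I_\alpha+g_2yI_\alpha'),\qquad qf_0-\hat p=y^\alpha(g_1K_\alpha+g_2yK_\alpha').
\end{equation}
For $0\le\pm\arg y\le3\pi/4$ it is known \cite[Sec.~10.40]{DLMF} that
\[
\sqrt{2\pi y}\,I_\alpha\approx e^y+e^{\pm i\pi a}e^{-y},\qquad\sqrt{2\pi y}\,I_\alpha'\approx e^y-e^{\pm i\pi a}e^{-y},
\]
\[
\sqrt{2y/\pi}\,K_\alpha\approx e^{-y},\qquad\sqrt{2y/\pi}\,K_\alpha'\approx-e^{-y},
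\]
where each exponential carries a factor $1+O(1/y)$. Define
\[
\Phi_\loc:=s_n(g_1+g_2y)/(\sqrt{2\pi}\,e_n),\qquad U:=|\Phi_\loc|+|\Phi_\loc^*|,
\]
and note that $|g_1|+|g_2y|\le\sqrt{2\pi}\,|e_n/s_n|\,U$. On $\overline\Omega\cap\{L\le|y|\le2L\}$ we have $|e^{-2y}|\le2$ for large $n$. Hence \eqref{eq:local}--\eqref{eq:bessel} yield
\[
B=\Phi_\loc^*+O(U/L)+o(U),\qquad A=\Phi_\loc+e^{\pm i\pi a}e^{-2y}\Phi_\loc^*+O(U/L)+o(U),
\]
with constants in $O(\cdot)$ independent of $L$. The first formula is the assertion on $\Omega^*$. For the assertion on $\overline\Omega$, recall that $r\sim e^{-2y}$. The quantity $(e^{\pm i\pi a}-\tilde c)e^{-2y}$ is $o(1)$ when $\pm\arg y\ge3\pi/8$, by Lemma~\ref{lem:ext}, and it is $O(e^{-cL})$ otherwise.
\end{proof}

\subsection{Formulation of the $\bar\partial$-Problem}

In case (a) put $\Psi:=\Phi$. In case (b) fix a large $L$ and, near each endpoint, put $\Psi:=\chi\Phi_\loc+(1-\chi)\Phi$. Here $\chi$ is a smooth function of $|y|$ with values in $[0,1]$, equal to $1$ for $|y|\le L$ and to $0$ for $|y|\ge2L$, with $|\nabla\chi|\le C/|u|$. Elsewhere $\Psi:=\Phi$.

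Let $\mathcal A$ be the union of the two annuli $\{L\le|y|\le2L\}$. By Lemma~\ref{lem:loc}, $|F|+|F^*|$ has the same order of magnitude on $\mathcal A$ for $F=\Phi$, $\Phi_\loc$ and $\Psi$. So $\Psi$ is continuous on $\overline\C$, and by \eqref{eq:dbar} and Lemmas~\ref{lem:ext} and~\ref{lem:loc},
\begin{equation}
\label{eq:ineq}
|\bar\partial\Psi|\le W|\Psi^*|+V\big(|\Psi|+|\Psi^*|\big)\quad\mbox{off }\Gamma,
\end{equation}
where $W:=C\,\mathbf 1_K|r|d^{\varsigma-1}$. In case (a), $V:=0$. In case (b),
\[
V:=C\left(\frac{\mathbf 1_{\mathcal A}}{L|u|}+\mathbf 1_{\mathcal A}W+\mathbf 1_{\mathcal S\cap\{|y|\ge L\}}\frac{|r|}{|u|}\right),
\]
with $C$ independent of $L$. The support of $V$ lies in the union $\mathcal U$ of the two disks $\{|u|\le u_0\}$, and $\mathcal U^*=\mathcal U$.

For fixed $n$, $\bar\partial\Psi$ has compact support and lies in $L^p$ for some $p>2$, by \eqref{eq:Lp}. Its Cauchy transform is therefore continuous. A continuous function that is holomorphic off a rectifiable curve is holomorphic across it, so Liouville's theorem gives
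\begin{equation}
\label{eq:CG}
\Psi(\xi)=\gamma_n+\frac1\pi\iint\frac{\bar\partial\Psi(\zeta)}{\xi-\zeta}\,dA(\zeta).
\end{equation}

\section{Solution of the $\bar\partial$-Problem and Proof of Theorem \ref{thm:sa}}
\label{sec:sol}

\subsection{Estimates of the Coefficients}

Write $\ok F(\xi):=\iint F(\zeta)|\xi-\zeta|^{-1}dA(\zeta)$ and
\[
\mathcal H:=\iint\!\!\iint\frac{W(\xi)W(\zeta)}{|\xi^*-\zeta|^2}\,dA(\xi)\,dA(\zeta),\qquad\mathcal W:=\sup_{\mathcal U}\ok W,\qquad\mathcal V:=\sup_\C\ok V,
\]
with $\mathcal W=\mathcal V:=0$ in case (a). All integrals are taken over the annulus $\{1/R\le|\xi|\le R\}$. On it the map $*$ is bi-Lipschitz, $d^*\asymp d$, and $|\xi^*-\zeta|\asymp|\xi-\zeta^*|\asymp|1-\xi\zeta|$. Note that $\|V\|_1\le C\mathcal V$.

\begin{lem}
\label{lem:small}
As $n\to\infty$, $\|W\|_1+\mathcal W+\mathcal H\to0$. Moreover, $\lim_{L\to\infty}\limsup_{n\to\infty}\mathcal V=0$.
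\end{lem}
\begin{proof}
Let $\sigma:=\varsigma-1/2-\epsilon$. Then $\sigma>0$, and $\sigma>1/4$ unless $\Delta$ is Ahlfors regular. The first inequality in \eqref{eq:M} gives $W\le C\delta_nd^{\sigma-1}$. So $\|W\|_1+\mathcal W\le C\delta_n$ by \eqref{eq:Lp} and \eqref{eq:kato}.

The second inequality in \eqref{eq:M} gives
\[
\frac{W(\xi)W(\zeta)}{|\xi^*-\zeta|^2}\le C\delta_n^2\,\big(d(\xi)d(\zeta)\big)^{\sigma-1}\,\frac{|\xi-\xi^*|^{1/2}|\zeta-\zeta^*|^{1/2}}{|\xi-\zeta|\,|\xi^*-\zeta|}.
\]
Both $|\xi-\xi^*|$ and $|\zeta-\zeta^*|$ are at most $C(|\xi-\zeta|+|\xi^*-\zeta|)$. So the last fraction is at most $C(|\xi-\zeta|^{-1}+|\xi^*-\zeta|^{-1})$. Changing $\xi$ to $\xi^*$ in the second term, we obtain
\[
\mathcal H\le C\delta_n^2\iint\!\!\iint\frac{(d(\xi)d(\zeta))^{\sigma-1}}{|\xi-\zeta|}\,dA(\xi)\,dA(\zeta).
\]
If $\Delta$ is Ahlfors regular, this integral is finite by \eqref{eq:Lp} and \eqref{eq:kato}. If $\sigma>1/4$, then $d^{\sigma-1}\in L^{4/3}_\loc$ by \eqref{eq:Lp}, and the integral is finite by the Hardy--Littlewood--Sobolev inequality.

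Finally, $\ok$ applied to $1/|u|$ restricted to a shell $\{s\le|u|\le2s\}$ is bounded independently of $s$. So the three terms of $V$ contribute to $\mathcal V$ at most $C/L$, $C(\mathcal W+\|W\|_1)$, and $C$ times the sum in Definition~\ref{df:R}(2), respectively.
\end{proof}

\subsection{A Priori Bound}

Put $U:=|\Psi|+|\Psi^*|$ and
\[
M_1:=\iint W|\Psi^*|^2dA,\qquad M_2:=\iint VU^2dA .
\]
These numbers are finite because $\Psi$ is bounded. By \eqref{eq:ineq} and \eqref{eq:CG},
\[
|\Psi|\le|\gamma_n|+T_1+T_2,\qquad T_1:=\ok(W|\Psi^*|),\qquad T_2:=\ok(VU).
\]
The Cauchy--Schwarz inequality gives
\[
T_1(\xi^*)^2\le M_1\iint\frac{W(\zeta)}{|\xi^*-\zeta|^2}\,dA(\zeta),\qquad T_2^2\le\mathcal V\,\ok(VU^2),
\]
and also $T_1^2\le\mathcal W\,\ok(W|\Psi^*|^2)$ on $\mathcal U$. Integrating and using Fubini's theorem, we get
\begin{align*}
\iint W(T_1^*)^2dA&\le\mathcal HM_1,&\iint W(T_2^*)^2dA&\le C\mathcal V\mathcal WM_2,\\
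\iint V\big(T_1^2+(T_1^*)^2\big)dA&\le C\mathcal V\mathcal WM_1,&\iint V\big(T_2^2+(T_2^*)^2\big)dA&\le C\mathcal V^2M_2 .
\end{align*}
Consequently,
\[
M_1+M_2\le C|\gamma_n|^2\big(\|W\|_1+\|V\|_1\big)+C\big(\mathcal H+\mathcal V\mathcal W+\mathcal V^2\big)(M_1+M_2),
\]
with $C$ independent of $L$. By Lemma~\ref{lem:small}, for large $L$ and then large $n$ the last term is at most $(M_1+M_2)/2$. Another application of the Cauchy--Schwarz inequality to \eqref{eq:ineq} now gives
\begin{equation}
\label{eq:final}
\|\bar\partial\Psi\|_1\le\|W\|_1^{1/2}M_1^{1/2}+\|V\|_1^{1/2}M_2^{1/2}\le C|\gamma_n|\big(\|W\|_1+\mathcal V\big).
\end{equation}

\subsection{Asymptotics away from $\Delta$}

If $\gamma_n=0$, then $\Psi\equiv0$ by \eqref{eq:final} and \eqref{eq:CG}. Hence $B\equiv0$ and $A\equiv0$, which contradicts $q\not\equiv0$. So $\gamma_n\ne0$ for large $n$. This means that $\deg q_n=n$, and we normalize $(p_n,q_n)$ by $\gamma_n=1$.

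Let $F\subset\Omega$ be compact in $\overline\C$. For large $n$, the set $F^*$ is at a distance from the support of $\bar\partial\Psi$ that is bounded below independently of $n$ and $L$, and $B=\Psi^*$ on $F$. By \eqref{eq:CG}, \eqref{eq:final} and Lemma~\ref{lem:small},
\[
\limsup_{n\to\infty}\max_F|B-1|\le C\limsup_{n\to\infty}\mathcal V .
\]
The left side does not depend on $L$. Letting $L\to\infty$, we find that $B\to1$ locally uniformly in $\Omega$.

Since $r_n\to0$ locally uniformly, \eqref{eq:dbar} now shows that $\bar\partial\Psi\to0$ uniformly on a fixed neighborhood of $F$. For $\xi\in F$, this neighborhood contributes $o(1)$ to the integral in \eqref{eq:CG}, and the rest of the plane contributes at most $C\|\bar\partial\Psi\|_1$. As before, $\Phi\to1$ on $F$. Hence $A=\Phi+\tilde c\,r_nB\to1$ on $F$. This proves Theorem~\ref{thm:sa}, and with it Theorem~\ref{thm:pade}. \qed

\end{document}
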